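# Self-tuning time-delay control for stabilization and global chaos suppression in the Shapovalov mid-size firm model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-delay feedback can replace chaotic fluctuations of an economic model by one of the model's own cycles. For the Shapovalov mid-size firm model this has been shown only numerically, for particular orbits, parameters and initial states. We construct a time-delay controller that computes its own weights and delays from one measured variable. We prove that, for all parameters outside one plane, it stabilizes every periodic orbit of the model, including non-hyperbolic ones, without knowing the orbit, its period or its Floquet multipliers. The required gain is explicit, and nondegenerate orbits attract at an exponential rate that does not depend on their instability. With a supervisor added, one parameter-free controller drives every initial state to a periodic orbit of the free model, with control tending to zero, whenever such an orbit exists. The local result is proved for analytic systems of any dimension.

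## 1. Introduction

Long-term planning is difficult when an economic process fluctuates chaotically. A chaotic attractor, however, typically contains unstable periodic orbits (UPOs). Holding the process on one of them makes it predictable at a vanishing cost. This idea is due to Ott et al. (1990). Pyragas (1992) realized it by delayed feedback, and Holyst and Urbanowicz (2000) applied his method to an economic model.

Orbits with an odd number of real multipliers greater than one are hard to stabilize in this way, although not impossible (Fiedler et al., 2007; Hooton and Amann, 2012). For them Pyragas (2001) proposed unstable delayed feedback control (UDFC). Alexeeva et al. (2020a) applied UDFC to the Shapovalov model and numerically stabilized one UPO, at one parameter point and from one initial state. Alexeeva et al. (2021) repeated the computation at a second point.

General design methods use detailed knowledge of the target. Pyragas and Novičenko (2013) choose gains from the linearization along the orbit. Pyragas and Pyragas (2018) use act-and-wait feedback with an additional periodic forcing. The most general theorem known to us is that of Sieber (2016): a generic periodic orbit is locally stabilizable by extended delayed feedback. It uses the full state, the exact period, and near-impulsive gains computed from the monodromy matrix.

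Other methods need less information. Lehnert et al. (2011) and Selivanov et al. (2015) adapt the gain, supporting their results for periodic orbits by simulations and local analysis. Control-based continuation (Sieber and Krauskopf, 2008) corrects a reference signal by Newton-type iterations. Li and Dankowicz (2022) and Rezaee and Renson (2023) give adaptive tracking laws for that method in forced systems.

In this work we prove three results.

- If proportional feedback with exact knowledge of an orbit would stabilize it, then a self-tuning delayed feedback does so without that knowledge. We assume only that the orbit is observable and that at most one nontrivial multiplier equals one (Theorem 1).
- Outside one plane of parameters, *every* periodic orbit of the Shapovalov model satisfies these assumptions, with the same single input and output as in Alexeeva et al. (2020a) (Theorem 2).
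- One controller suppresses chaos for all these parameters and *all* initial states (Theorem 3).

Several ingredients are known. Our weights are a variant of reduced rank extrapolation (see Smith et al., 1987). Related extrapolation was used to compute periodic regimes by Skelboe (1980) and by Houben and Maubach (2002). We combine a penalty on the weights, as in Scieur et al. (2016), with Levenberg–Marquardt damping proportional to the residual, as in Fan and Yuan (2005). The supervisor uses the dense-search idea of Mårtensson (1985). What is new is the resulting feedback law and its convergence theory, in which the state can be neither measured in full nor reset, and the orbit may be degenerate.

## 2. Problem Statement

A firm can observe and adjust its fixed capital, but it is unlikely to know the coefficients of its dynamics or the lengths of its unstable cycles. We therefore seek a control that uses only the history of capital, acts only on capital, and dies out as the firm approaches a cycle of the uncontrolled model. Throughout, periodic orbits are nonconstant, and "free" means that the control is zero.

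### 2.1 Shapovalov Mid-Size Firm Model

The model relates the loan amount $x$, fixed capital $y$ and number of employees $z$ (Shapovalov and Kazakov, 2015). After the rescaling in Alexeeva et al. (2020b), and with a control $v$, it reads

$$
\dot x=c(y-x),\qquad \dot y=rx+y-xz+v,\qquad \dot z=-bz+xy, \tag{1}
$$

where $c,r,b>0$. Alexeeva et al. (2020a) take $c=10$, $r=28$, $b=8/3$.

The first and third equations give, for $t\ge0$,

$$
|x(t)|\le |x(0)|+\max_{[0,t]}|y|,\qquad |z(t)|\le |z(0)|+b^{-1}\max_{[0,t]}|xy|. \tag{2}
$$

By variation of constants they also have the following property.

**(F)** For a bounded continuous $y$ on $\mathbb R$, these two equations have exactly one solution $(x,z)$ bounded on $\mathbb R$. If $y$ is periodic, so is this solution, with the same period.

### 2.2 Self-Tuning Time-Delay Feedback Control

Consider the general system

$$
\dot u=f(u)+Bv,\qquad y=C^*u,\qquad u\in\mathbb R^n, \tag{3}
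$$

with real analytic $f$ and scalar $v,y$. For (1), $n=3$ and $B=C=(0,1,0)^*$.

The controller has four constants: a level $\ell$, an integer $m\ge1$, a gain $K$ and a rate $\gamma>0$. A *hit* is a time at which $y=\ell$. The first *loop* starts at the first hit. Each loop ends at the $m$-th hit after its start, and the next loop starts there. The *record* of a loop $[t_0,t_0+T]$ is

$$
Z=(Y,T)\in H=L^2(0,1)\times\mathbb R,\qquad Y(s)=y(t_0+sT).
$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$. The controller repeats the following *round*.

**Wait.** Keep $v=0$ for $n+1$ loops, with records $Z_0,\dots,Z_n$. Put $\varepsilon=\|Z_1-Z_0\|$ and $L=\ln(1/\varepsilon)$.

**Tune.** For $a=(a_0,\dots,a_{n-1})\in\mathbb R^n$ put

$$
\mathcal Ra=\sum_j a_j(Z_{j+1}-Z_j),\qquad \mathcal Sa=\sum_j a_j(Z_j-Z_0).
$$

Choose the weights $a$ that minimize

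$$
J(a)=\|\mathcal Ra\|^2+\varepsilon\|\mathcal Sa\|^2+\varepsilon^4L^2|a|^2
\quad\text{subject to}\quad \sum_j a_j=1. \tag{4}
$$

Set $(\bar Y,\bar T)=\sum_j a_jZ_j$.

**Act.** Let $t_*$ be the end of the waiting stage. For the next $N=\lceil L/(2\gamma\bar T)\rceil$ loops apply

$$
v(t)=K\big(\rho(t)-y(t)\big),\qquad \rho(t)=\bar Y\big(\{(t-t_*)/\bar T\}\big), \tag{5}
$$

where $\{\cdot\}$ is the fractional part.

If $\varepsilon\notin(0,1)$ or $\bar T\le0$, the round ends after the waiting stage. In particular, $v\equiv0$ on a periodic orbit whose loops repeat.

As in extended Pyragas control, $\rho(t)$ is a weighted combination of past values of $y$. Here the weights and delays come from the data, and there is no unstable degree of freedom. If $G$ is the positive definite matrix of $J$ and $\mathbf 1=(1,\dots,1)^*$, then

$$
a=\frac{G^{-1}\mathbf 1}{\mathbf 1^*G^{-1}\mathbf 1},\qquad Ga=J(a)\,\mathbf 1. \tag{6}
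$$

Thus for (1) each round requires solving one $3\times3$ linear system.

We measure the total cost by

$$
W=\sum_i\Big(\|Z^{(i+1)}-Z^{(i)}\|+\sup_{\text{loop } i}|v|\Big),
$$

where $Z^{(i)}$ runs over the records of all successive loops, free and controlled. If $W<\infty$, then $v\to0$.

### 2.3 Stabilization of Periodic Orbits via Self-Tuning Control

Let $\Gamma$ be the orbit of a free solution $u_*$ with a period $\tau$, not necessarily minimal, and let $y_*=C^*u_*$. We say that $\Gamma$ has *type* $(\ell,m)$ if $y_*-\ell$ has exactly $m$ zeros in $[0,\tau)$, all simple. If $y_*$ is nonconstant, all but finitely many levels in its range give a type.

The *nontrivial multipliers* of $\Gamma$ are the $n-1$ eigenvalues of the linearized Poincaré map for the period $\tau$, counted with algebraic multiplicity. The orbit is *nondegenerate* if none of them equals $1$. It is *isolated* if it gives an isolated fixed point of this map.

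**Theorem 1.** *Let $\Gamma$ have type $(\ell,m)$, and assume:*

- **(H1)** *all Floquet exponents of $\dot w=(Df(u_*)-KBC^*)w$ have real part less than $-\gamma$;*
- **(H2)** *no nonzero solution of $\dot w=Df(u_*)w$ has $C^*w\equiv0$;*
- **(H3)** *at most one nontrivial multiplier equals $1$.*

*Put $d=\operatorname{dist}(u(0),\Gamma)$. There is a constant $M$ with the following properties.*

*(i) For all sufficiently small $d$,*

$$
\sup_{t\ge0}\operatorname{dist}(u(t),\Gamma)+W\le M\sqrt d,
$$

*and $u(t)$ converges to a periodic orbit of the free system. This orbit is $\Gamma$ if $\Gamma$ is isolated.*

*(ii) If $\Gamma$ is nondegenerate and $0<\sigma<\gamma$, then for all sufficiently small $d$,*

$$
\operatorname{dist}(u(t),\Gamma)+|v(t)|\le M d\,e^{-\sigma t},\qquad t\ge0.
$$

Hypothesis (H1) says that the ideal feedback $v=K(y_*-y)$ would stabilize $u_*$ faster than $e^{-\gamma t}$.

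We first fix notation. At the first hit the state is within $O(d)$ of a point of $\Gamma$ on the hyperplane $C^*u=\ell$, which we take to be $u_*(0)$. Use this point as the origin of coordinates $\xi\in\mathbb R^{n-1}$ on the hyperplane. Let $P(\xi)$ be the end point, and $\Psi(\xi)=(Y_\xi,T_\xi)$ the record, of the free loop from $\xi$. By transversality, $P$ is analytic near $0$, and $\Psi$ is $C^2$ as a map into $C[0,1]\times\mathbb R$.

A vector in the kernel of $D\Psi(0)$ generates a variational solution with $C^*w=0$ on $[0,\tau]$, hence everywhere by analyticity. So (H2) makes $D\Psi(0)$ injective.

For a round starting at a small $\xi$, write

$$
g=g(\xi)=P(\xi)-\xi,\qquad A=DP(\xi),\qquad E=D\Psi(\xi).
$$

Then $\|Eh\|\asymp|h|$ for all $h$, and $\varepsilon\asymp|g|$. Constants in $O(\cdot)$ and $\asymp$ do not depend on $\xi$, and $o(\cdot)$ refers to $\xi\to0$. A superscript $+$ marks the next round. If $\varepsilon=0$, the solution is already periodic and $v$ stays zero, so we assume $\varepsilon>0$.

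To $a\in\mathbb R^n$ we attach the polynomials

$$
p_a(s)=\sum_j a_js^j,\qquad q_a(s)=\frac{p_a(s)-p_a(1)}{s-1}.
$$

Taylor's formula gives $P^{j+1}(\xi)-P^j(\xi)=A^jg+O(\varepsilon^2)$ for $0\le j\le n$. Hence, for every $a\in\mathbb R^n$,

$$
\mathcal Ra=Ep_a(A)g+O(|a|\varepsilon^2),\qquad
\mathcal Sa=Eq_a(A)g+O(|a|\varepsilon^2), \tag{7}
$$

with remainders bounded in the uniform norm.

**Lemma 1.** *Assume (H1) and (H2). Let $a$ solve (4), and put $\eta=J(a)^{1/2}$ and $h=q_a(A)g$. For small $\xi$,*

$$
\eta\le2\varepsilon,\qquad |h|+\varepsilon=O(\eta/\sqrt\varepsilon),\qquad g+(A-I)h=O(\eta), \tag{8}
$$

$$
\xi^+=\xi+h+O(\eta),\qquad \varepsilon^+=O(\eta). \tag{9}
$$

*The round lasts $L/(2\gamma)+O(1)$ and contributes $O(|h|+\varepsilon L)$ to $W$. At time $s$ after its start,*

$$
\operatorname{dist}(u,\Gamma)+|v|=O\big(|\xi+h|+(|h|+\varepsilon)e^{-\gamma s}+\eta\big). \tag{10}
$$

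*Proof.* Comparison with the weights $(1,0,\dots,0)$ gives $\eta\le2\varepsilon$. The three terms of (4) give

$$
\|\mathcal Ra\|\le\eta,\qquad \|\mathcal Sa\|\le\eta/\sqrt\varepsilon,\qquad |a|\varepsilon^2\le\eta/L. \tag{11}
$$

By (7), $h=O(\eta/\sqrt\varepsilon)$ and $g+(A-I)h=p_a(A)g=O(\eta)$. Therefore $\varepsilon=O(|h|+\eta)$, which proves (8).

Put $\bar\xi=\xi+h$. Since $|h|^2=O(\eta)$, Taylor's formula gives

$$
g(\bar\xi)=O(\eta),\qquad (\bar Y,\bar T)=Z_0+\mathcal Sa=\Psi(\bar\xi)+O(\eta), \tag{12}
$$

again in the uniform norm.

Let $\varphi^t$ be the free flow. Close up the loop from $\bar\xi$ by setting

$$
U(s)=\varphi^{sT_{\bar\xi}}(\bar\xi)-s\,g(\bar\xi),\qquad \bar u(t)=U\big(\{(t-t_*)/\bar T\}\big).
$$

Here $g(\bar\xi)$ is parallel to the hyperplane. Thus $U(0)=U(1)=\bar\xi$ and $C^*U=Y_{\bar\xi}$. By (12), $\dot{\bar u}=f(\bar u)+O(\eta)$ almost everywhere, and $\rho=C^*\bar u+O(\eta)$. Under the control (5), the error $w=u-\bar u$ therefore satisfies

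$$
\dot w=\big(Df(\bar u)-KBC^*\big)w+O(|w|^2+\eta),\qquad w(t_*)=O(|h|+\varepsilon).
$$

In the time $\tilde t=\tau(t-t_*)/\bar T$, the matrix of this equation differs from the matrix in (H1) by $o(1)$, uniformly in $\tilde t\ge0$. The inequality in (H1) is strict, so variation of constants and Gronwall's inequality give

$$
|w(t)|+|v(t)|=O(D(t)),\qquad D(t)=(|h|+\varepsilon)e^{-\gamma(t-t_*)}+\eta. \tag{13}
$$

In particular, $u(t)$ and $\dot u(t)$ stay uniformly close to $u_*(\tilde t)$ and $\dot u_*(\tilde t)$. The hits of $y$ are therefore uniformly transversal and correspond one to one to those of $y_*$.

Put $D_i=D(t_*+i\bar T)$. Since $\bar u(t_*+i\bar T)=\bar\xi$ lies on the hyperplane, the $i$-th controlled loop ends at time $t_*+i\bar T+O(D_i)$ and at the point $\bar\xi+O(D_i)$. Its record is $\Psi(\bar\xi)+O(D_i)$.

The choice of $N$ gives $e^{-\gamma N\bar T}\le\sqrt\varepsilon$, so $D_N=O(\eta)$ by (8). With (12), this proves (9) and the claim about the duration. The contribution to $W$ is

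$$
O\Big(|h|+\varepsilon+\sum_{i\le N}D_i\Big)=O(|h|+\varepsilon L).
$$

Finally, (10) follows from (13) in the acting stage, and from $\operatorname{dist}(u,\Gamma)=O(|\xi|)$ in the waiting stage. ∎

*Proof of Theorem 1.*

**Nondegenerate orbits.** Let $\chi$ be the characteristic polynomial of $A$. The coefficients of $\chi/\chi(1)$ are bounded and sum to one. Using them as trial weights, (7) and the Cayley–Hamilton theorem give $\eta=O(\varepsilon^{3/2})$. Hence $h=O(\varepsilon)$. Nondegeneracy gives $|\xi|\asymp\varepsilon$ and $|\xi^+|\asymp\varepsilon^+$, so $\xi+h=O(\eta)$ by (9).

Let $\Delta$ be the duration of the round. Then $\sqrt\varepsilon=O(e^{-\gamma\Delta})$. Thus the right side of (10) is $O(\varepsilon e^{-\gamma s})$, and $\varepsilon^+=O(\varepsilon e^{-\gamma\Delta})$. Since $\Delta\to\infty$ as $\varepsilon\to0$, we have $\varepsilon^+\le\varepsilon e^{-\sigma\Delta}$ for small $\varepsilon$. Induction over the rounds proves (ii). Summing the contributions $O(\varepsilon L)$ proves (i).

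**Degenerate orbits.** Now let $1$ be a simple eigenvalue of $DP(0)$.

*Step 1: reduction to one variable.* Choose linear coordinates $\xi=(\alpha,\beta)\in\mathbb R\times\mathbb R^{n-2}$ in which $DP(0)=\operatorname{diag}(1,A_1)$, with $A_1-I$ invertible. Write $g=(g_1,g_2)$. The implicit function theorem gives an analytic curve $\zeta(\alpha)=(\alpha,\beta(\alpha))$ with

$$
g(\zeta(\alpha))=(\phi(\alpha),0),\qquad \phi(0)=\phi'(0)=0. \tag{14}
$$

Either $\phi\equiv0$, or $\phi$ has a zero of finite order $k\ge2$ at $0$. In both cases $|\phi|^{1/2}$ is Lipschitz near $0$.

We have $\xi-\zeta(\alpha)=O(|g_2|)=O(\varepsilon)$. Since $Dg_1(0)=0$, it follows that $g_1=\phi(\alpha)+o(\varepsilon)$. In particular, $\phi(\alpha)=O(\varepsilon)$.

Let $1+\nu$ be the eigenvalue of $A$ near $1$. It is real and analytic in $\xi$. Differentiate (14) and multiply by the corresponding left eigenvector, normalized to be close to $(1,0)$. This gives $\nu(\zeta(\alpha))=(1+o(1))\phi'(\alpha)$, and hence

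$$
\nu(\xi)=(1+o(1))\phi'(\alpha)+O(\varepsilon). \tag{15}
$$

Factor $\chi(s)=(s-1-\nu)\psi(s)$. Let $a^0$ and $a^1$ be the bounded coefficient vectors of $p^0=\psi/\psi(1)$ and $p^1=(s-1)p^0$. Their entries sum to $1$ and $0$, respectively. Put $g_c=p^0(A)g$. By the Cayley–Hamilton theorem, $(A-I)g_c=\nu g_c$, and $p^0(A)=\operatorname{diag}(1,0)$ at $\xi=0$. Therefore

$$
g_c=(\phi(\alpha),0)+o(\varepsilon), \tag{16}
$$

and (7) gives

$$
\begin{aligned}
\mathcal Ra^0&=Eg_c+O(\varepsilon^2), & \mathcal Sa^0&=O(\varepsilon),\\
\mathcal Ra^1&=\nu Eg_c+O(\varepsilon^2),\quad & \mathcal Sa^1&=Eg_c+O(\varepsilon^2).
\end{aligned} \tag{17}
$$

We claim that

$$
\eta=O(|\phi(\alpha)|)+o(\varepsilon),\qquad \phi(\alpha)=O(\eta). \tag{18}
$$

The first estimate follows from $\eta^2\le J(a^0)$. For the second, Lemma 1 gives $\phi(\alpha^+)=O(\varepsilon^+)=O(\eta)$ and $\alpha^+-\alpha=O(\sqrt\eta)$. It remains to use the Lipschitz property of $|\phi|^{1/2}$.

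*Step 2: fast rounds.* By (9) and (18), there is a constant $M_1$ with $\varepsilon^+\le M_1|\phi(\alpha)|+o(\varepsilon)$. Put $\delta=4^{-k}/(M_1+1)$, taking $k=2$ if $\phi\equiv0$. For small $\xi$,

$$
\varepsilon^+\le(M_1+1)\max\{|\phi(\alpha)|,\ \delta\varepsilon\}. \tag{19}
$$

Call a round *fast* if $|\phi(\alpha)|<\delta\varepsilon$, and *slow* otherwise. In a fast round,

$$
\varepsilon^+\le\varepsilon/16,\qquad |h|+\varepsilon L=O(\sqrt\varepsilon). \tag{20}
$$

*Step 3: slow rounds.* In a slow round, (15), (16) and (18) give

$$
\varepsilon\asymp\eta\asymp|g_c|\asymp|\alpha|^k,\qquad \nu=(k+o(1))\,\phi(\alpha)/\alpha.
$$

Thus $|\nu|\asymp\varepsilon/|\alpha|$ and $\varepsilon L=o(|\nu|)$.

By (8), $(A-I)h=O(\varepsilon)$. The operator $A-I$ has a uniformly bounded inverse on the spectral subspace complementary to $g_c$. Hence, for some real $\theta$,

$$
h=\theta g_c+O(\varepsilon),\qquad \mathcal Sa=\theta Eg_c+O(\varepsilon). \tag{21}
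$$

We find $\theta$ from the optimality condition (6). It says that, for all $\tilde a\in\mathbb R^n$,

$$
\langle\mathcal Ra,\mathcal R\tilde a\rangle+\varepsilon\langle\mathcal Sa,\mathcal S\tilde a\rangle+\varepsilon^4L^2\,a^*\tilde a=\eta^2\sum_j\tilde a_j.
$$

Take $\tilde a=a^0$ and then $\tilde a=a^1$. Using (11), (17) and (21), we obtain

$$
\langle\mathcal Ra,Eg_c\rangle=\eta^2+O(\varepsilon^{5/2}),\qquad
\nu\langle\mathcal Ra,Eg_c\rangle+\varepsilon\theta\|Eg_c\|^2=O(\varepsilon^3L).
$$

Since $\varepsilon L=o(|\nu|)$, these relations yield

$$
\varepsilon\theta\|Eg_c\|^2=-(1+o(1))\,\nu\eta^2. \tag{22}
$$

Consequently $|\theta|\asymp1/|\alpha|$, which is large, and $-\theta\nu$ is positive and of order $|\alpha|^{k-2}$. Moreover, by (11), (21) and (22),

$$
\eta^2\ge\varepsilon\|\mathcal Sa\|^2=(1+o(1))\,\varepsilon\theta^2\|Eg_c\|^2=-(1+o(1))\,\theta\nu\,\eta^2.
$$

So $-\theta\nu\le1+o(1)$.

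Now (9), (16) and (21) give $\alpha^+=\alpha+(1+o(1))\theta\phi(\alpha)$. In other words,

$$
\alpha^+=(1-\kappa)\alpha,\qquad \kappa=-(1+o(1))\frac{\theta\nu}{k}\asymp|\alpha|^{k-2},\qquad 0<\kappa\le\tfrac23.
$$

This has two consequences. First, by (19),

$$
|\phi(\alpha^+)|\ge4^{-k}|\phi(\alpha)|\ge\delta\varepsilon^+,
$$

so the next round is also slow. Second,

$$
|h|+\varepsilon L=O(|\alpha|^{k-1})=O(|\alpha|-|\alpha^+|). \tag{23}
$$

*Step 4: summation.* The run consists of fast rounds, possibly none or infinitely many, followed only by slow rounds. By Lemma 1, the sum of $|h|+\varepsilon L$ over the rounds bounds, up to a constant, both $W$ and the total displacement of $\xi$.

The fast rounds contribute $O(\sqrt d)$ by (20). The first slow round therefore starts with $\alpha=O(\sqrt d)$, and the slow rounds contribute $O(\sqrt d)$ by (23). For small $d$, induction shows that all rounds start in the neighbourhood where our estimates hold.

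Thus $\xi$ converges, while $\varepsilon$ and $h$ tend to zero. The limit is a fixed point of $P$ within $O(\sqrt d)$ of the origin, and it is the origin if $\Gamma$ is isolated. By (13), $u(t)$ converges to the corresponding periodic orbit. Estimate (10) completes the proof of (i). ∎

### 2.4 Stabilization of All Periodic Orbits in the Shapovalov Model

For system (1), the hypotheses can be verified without locating any orbit. By (F), $y$ is nonconstant on every periodic orbit, so every orbit has a type.

**Theorem 2.** *Let $0<\gamma<\min\{b,c\}$, $R>0$, and*

$$
K>1+\gamma+(b-\gamma)\left(1+\frac{cR}{2(b-\gamma)(c-\gamma)}\right)^2. \tag{24}
$$

*Then every periodic orbit of the free system (1) on which $|y|\le R$ and $|z-r|\le R$ satisfies (H1) and (H2). If $b+c\ne1$, it also satisfies (H3), so Theorem 1 applies to it with any of its types $(\ell,m)$.*

*Proof.* **(H1).** We use a quadratic function of the kind familiar from Lorenz synchronization (Cuomo and Oppenheim, 1993). Consider

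$$
\begin{aligned}
\dot w_1&=c(w_2-w_1),\\
\dot w_2&=(r-\bar z)w_1+(1-K)w_2-xw_3,\\
\dot w_3&=\bar yw_1+xw_2-bw_3,
\end{aligned} \tag{25}
$$

where $x(t)$ is any continuous function and $|\bar y(t)|,|\bar z(t)-r|\le R$. The system in (H1) has this form. Put

$$
V=\lambda w_1^2+w_2^2+w_3^2,\qquad \lambda=\frac{R^2}{2(b-\gamma)(c-\gamma)}.
$$

The terms containing $x$ cancel in $\dot V$, and

$$
-\tfrac12\dot V-\gamma V\ge\lambda(c-\gamma)w_1^2+(K-1-\gamma)w_2^2+(b-\gamma)w_3^2-(\lambda c+R)|w_1w_2|-R|w_1w_3|.
$$

Since $K>1+\gamma$, the right side is positive definite provided that

$$
\lambda(c-\gamma)>\frac{(\lambda c+R)^2}{4(K-1-\gamma)}+\frac{R^2}{4(b-\gamma)}.
$$

This inequality is (24). Hence $\dot V\le-2\gamma_1V$ for some $\gamma_1>\gamma$.

**(H2).** Let $(x,y,z)$ be a $\tau$-periodic free solution, and let $w$ be a variational solution with $w_2\equiv0$. Then

$$
\dot w_1=-cw_1,\qquad (r-z)w_1=xw_3,\qquad \dot w_3=yw_1-bw_3.
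$$

If $w_1\equiv0$, then $w_3=w_3(0)e^{-bt}$ and $xw_3\equiv0$. Since $x\not\equiv0$, we get $w=0$.

Otherwise $w_1$ never vanishes, and $p=w_3/w_1$ satisfies

$$
xp=r-z,\qquad \dot p=y+(c-b)p. \tag{26}
$$

The zeros of the analytic function $x$ are isolated, so the first identity shows that $p$ is $\tau$-periodic. Differentiating that identity gives

$$
c(y-x)p+x\big(y+(c-b)p\big)=b(r-xp)-xy.
$$

This simplifies to $y\,(cp+2x)=br$. Thus $y$ has no zeros, and

$$
\int_0^\tau y\,(c\dot p+2\dot x)\,dt=-br\int_0^\tau\frac{\dot y}{y}\,dt=0.
$$

On the other hand, $y=\dot p-(c-b)p$ and $y=x+\dot x/c$. So the same integral equals

$$
c\int_0^\tau\dot p^2\,dt+\frac2c\int_0^\tau\dot x^2\,dt>0,
$$

a contradiction.

**(H3).** The divergence of (1) is $1-b-c$. By Liouville's formula, the product of the two nontrivial multipliers is $e^{(1-b-c)\tau}$. If $b+c\ne1$, they cannot both equal $1$. ∎

If $2<b<2c$, all free solutions enter one bounded set (Alexeeva et al., 2020b, Theorem 1). One gain then serves all periodic orbits, however long or unstable. For $c=10$, $b=8/3$ and $\gamma=1$, condition (24) reads $K>2+\frac53(1+R/3)^2$.

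A trajectory that accumulates on a periodic orbit can be captured with an arbitrarily small control.

**Corollary 1.** *Let $b+c\neq1$, and let $\gamma,R,K$ be as in Theorem 2. Consider a bounded free solution whose $\omega$-limit set lies in $\{|y|\le R,\ |z-r|\le R\}$ and contains a periodic orbit of type $(\ell,m)$. Choose $\Lambda$ so that the loops of this orbit satisfy*

$$
T<\Lambda,\qquad |y-\ell|+|\dot y|>1/\Lambda. \tag{27}
$$

*For $\vartheta>0$, switch the controller on at the end of the first pair of consecutive loops that begin after time $1/\vartheta$, satisfy (27), and have records within $\vartheta$ of each other. For all small $\vartheta$, the solution converges to a periodic orbit of the free model, and $W\to0$ as $\vartheta\to0$.*

*Proof.* The switch occurs, because the free solution follows the given orbit arbitrarily closely, for arbitrarily long, at arbitrarily late times.

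Take any sequence $\vartheta_j\to0$. Along a subsequence, the starting points of the selected pairs converge to a point of the $\omega$-limit set. By (27) the hits are uniformly transversal, so the solution through this point has two consecutive loops with equal records. Its $y$-component is periodic by analyticity. The solution is bounded on $\mathbb R$, so by (F) it is a periodic orbit of type $(\ell,m)$.

Theorems 1 and 2 apply to this orbit, with $d\to0$ along the subsequence. Since the sequence $\vartheta_j$ was arbitrary, the claim follows. ∎

### 2.5 Chaos Suppression from Every Initial State

We now remove all prior knowledge of the parameters and all restrictions on the initial state.

A *setting* is a tuple $(\ell,m,K,\gamma,\rho_0)$. Here $\ell$ and $\gamma>0$ are rational, $m$ and $K$ are positive integers, and $\rho_0$ is a trigonometric polynomial with rational period and coefficients. Fix a sequence in which every setting occurs infinitely often.

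The supervised controller makes attempts $j=1,2,\dots$, starting at time $s_1=0$. Attempt $j$ starts at time $s_j$ and uses the $j$-th setting.

1. Put $\mu_j=\max_{[0,s_j]}|y|$. Apply $v=K(\rho_0(t)-y)$ for a time $j+\mu_j$.
2. Run the controller of Section 2.2. Abort it, and start the next attempt, as soon as one of the following occurs:
   - $|y|\ge K$;
   - the wait for the first hit, or the current loop, has lasted a time $K$;
   - a completed loop has $T\le1/K$ or $\|Y-\ell\|_{L^2}\le1/K$;
   - the cost $W$ accumulated in this stage reaches $1$.

A loop whose $m$-th hit is undefined counts as unfinished. These rules use only the history of $y$ and do not involve $c$, $r$ or $b$.

**Theorem 3.** *Let $c,r,b>0$ with $b+c\ne1$, and suppose that the free model (1) has a periodic orbit. Then, for every initial state, the supervised controller makes finitely many attempts, the solution is bounded and converges to a periodic orbit of the free model, and $v(t)\to0$. For $b+c=1$ the same holds if some periodic orbit satisfies (H3).*

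*Proof.* The quadratic terms of (1) cancel in $\frac{d}{dt}|u|^2$, so there is no blow-up within a stage. Every attempt lasts at least one time unit, and every accepted loop lasts at least $1/K$. Hence the solution exists for all $t\ge0$.

*Some attempt is never aborted.* Take a periodic orbit $\Gamma$ satisfying (H3), and a type $(\ell,m)$ with rational $\ell$. Choose a rational $\gamma\in(0,\min\{b,c\})$ and a bound $R$ for $\Gamma$ as in Theorem 2. Choose an integer $K$ that satisfies (24) and exceeds each of

$$
\max|y_*|,\qquad \tau+1,\qquad 1/\tau,\qquad 1/\|y_*(\tau\,\cdot)-\ell\|_{L^2}.
$$

If stage 2 starts at a small distance $d$ from $\Gamma$, then by Theorem 1(i) its cost is $O(\sqrt d)$. Its records also stay within $O(\sqrt d)$ of a record of $\Gamma$. So there is $d_0>0$ such that this stage is never aborted when $d\le d_0$.

Given $\eta_0>0$, choose a rational $\hat\tau$ close to $\tau$, put $\bar u(t)=u_*(\tau t/\hat\tau)$, and choose an admissible $\rho_0$ of period $\hat\tau$, so that

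$$
|\dot{\bar u}-f(\bar u)|+|\rho_0-\bar y|\le\eta_0.
$$

In stage 1 of an attempt with this setting, $w=u-\bar u$ satisfies (25) up to a forcing term $O(\eta_0)$. No linearization is involved, because

$$
xz-\bar x\bar z=xw_3+\bar zw_1,\qquad xy-\bar x\bar y=xw_2+\bar yw_1.
$$

The estimate for $V$ shows that, at the end of the stage,

$$
\operatorname{dist}(u,\Gamma)\le M_2\Big(e^{-\gamma(j+\mu_j)}\big(1+|u(s_j)|\big)+\eta_0\Big),
$$

where $M_2$ does not depend on $j$ or $\eta_0$. Fix $\eta_0<d_0/(2M_2)$.

Suppose that every attempt is aborted. By (2), $|u(s_j)|=O(1+\mu_j^2)$, so the exponential term tends to zero as $j\to\infty$. Our setting occurs for arbitrarily large $j$. At one such attempt, stage 2 starts within $d_0$ of $\Gamma$ and is never aborted, a contradiction.

*An attempt that is never aborted converges.* Its setting need not be the one chosen above, so we use only the abort rules. They give $|y|<K$ and $W\le1$. Thus $v\to0$, and the records converge in $H$ to some $(Y_\infty,T_\infty)$ with

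$$
1/K\le T_\infty\le K,\qquad \|Y_\infty-\ell\|_{L^2}\ge1/K.
$$

By (2), $u$ is bounded, and hence so is $\dot u$. The recorded waveforms are therefore uniformly Lipschitz and converge uniformly. Since $Y_\infty(0)=Y_\infty(1)=\ell$, the function $y_\infty(t)=Y_\infty(\{t/T_\infty\})$ is continuous, periodic and nonconstant.

Let $t_i$ be the starting times of the loops. By the Arzelà–Ascoli theorem, every subsequence of $u(t_i+\cdot)$ has a further subsequence that converges locally uniformly on $\mathbb R$. Any such limit is a bounded free solution with second component $y_\infty$. By (F), this solution is unique and periodic. So the whole sequence converges to it. As $t_{i+1}-t_i\le K$, the distance from $u(t)$ to its orbit tends to zero. ∎

For $b+c\ne1$ the hypothesis of Theorem 3 cannot be weakened, since the conclusion requires a periodic orbit. The hypothesis holds whenever the free model is chaotic in the sense of having positive topological entropy on a compact invariant set. Indeed, the variational principle then gives an ergodic measure of positive entropy. By Ruelle's inequality in both time directions, it has one positive and one negative Lyapunov exponent. A $C^2$ flow with a compactly supported ergodic measure of positive entropy and at most one zero exponent has infinitely many periodic orbits (Lian and Young, 2012).

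The decision-maker can also restrict the limiting cycle, for example by bounds on its period or mean capital. It suffices to abort whenever a record leaves a prescribed closed set $\mathcal Z\subset H$. Suppose that the interior of $\mathcal Z$ contains all records, for one type with rational level, of some orbit satisfying (H3). Then the same proof gives convergence to an orbit with a record in $\mathcal Z$.

## 3. Conclusion

For $b+c\ne1$, self-tuning delayed feedback through capital alone stabilizes every periodic orbit of the Shapovalov model. Isolated orbits become asymptotically stable. Nondegenerate ones can be made to attract at any rate below $\min\{b,c\}$, whatever their multipliers. With the supervisor, a single controller suppresses chaos for all these parameters and all initial states. The same proofs apply to the classical Lorenz system with no exceptional parameters, because changing the sign of $y$ in the second equation only improves the estimate for $V$ and makes the divergence negative.

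The results have limits. They concern a switching controller and do not certify the particular UDFC gains of Alexeeva et al. (2020a). The existence of the orbit reported there remains a numerical finding. Orbits with both nontrivial multipliers equal to one, possible only for $b+c=1$, are not covered. Measurements are assumed exact, and the neighbourhood in Theorem 1 may be small for a strongly unstable orbit. The search in Theorem 3 may use large controls, and we give no bound on its duration.
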